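\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcounter{num}[section]
\renewcommand{\thenum}{\arabic{section}.\arabic{num}}
\newcommand{\St}[1]{\par\medskip\refstepcounter{num}{\bf #1 \thenum.} }
\newcommand{\Note}{\par\medskip\refstepcounter{num}{\it Note \thenum.} }
\newcommand{\Sec}[1]{\par\bigskip\refstepcounter{section}{\bf \arabic{section}. #1} }
\newcommand{\Pf}{\par\smallskip{\bf Proof.} }
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}

\title{On the true complexity of a single form in systems of linear forms over $\F_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small Take a system of linear forms over $\F_p$ and average a product of
bounded functions of these forms. Which Gowers norm of one prescribed function
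controls the average? Manners conjectured that a simple test on tensor powers
of the forms gives the answer, with a polynomial bound. We prove the conjecture
whenever the complexity of the whole system exceeds that of the prescribed form
by less than $p$, in particular for every integer system and all large $p$.
For every prime $p$ we show that it can fail when the excess equals $p$.}

\Sec{Introduction.}
Let $p$ be a prime, $G=\F_p^n$, and let $\Phi=(\phi_0,\dots,\phi_m)$, $m\ge1$,
be pairwise linearly independent linear forms on $\F_p^d$. The same formulas
define maps $G^d\to G$. We call a complex function {\it bounded} if its modulus
is at most $1$. For bounded functions $f_0,\dots,f_m$ on $G$ put
$$
 \Lambda(f_0,\dots,f_m)=\E_{x\in G^d}\prod_{j=0}^m f_j(\phi_j x).
$$
For indicator functions this average counts the linear configurations of shape
$\Phi$. The {\it true complexity} problem of Gowers and Wolf \cite{GW1} asks for
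the weakest Gowers norm whose smallness for $f_i$ forces $\Lambda$ to be small.
Let $s_i$ be the largest $t\ge0$ such that
$$
 \phi_i^{\otimes t}\in\operatorname{span}\{\phi_j^{\otimes t}:j\ne i\},
$$
and let $s=\max_i s_i$. One always has $s\le m-1$. If $s_i\ge1$, polynomial
phases of degree $s_i$ show that the norm $\|f_i\|_{U^{s_i}}$ is too weak.

Gowers and Wolf conjectured that the norm $U^{s+1}$ always suffices. For fixed
$p$ and large $n$ this was proved in \cite{GW2,HHL}, and for $n=1$ and large $p$
in \cite{GT2,Alt}. These proofs rest on inverse theorems. Manners \cite{Man}
then obtained a polynomial bound by the Cauchy--Schwarz inequality alone.

\St{Theorem}\label{t:man} {\it There is $\kappa=\kappa(\Phi,p)>0$ such that
$|\Lambda(f_0,\dots,f_m)|\le\|f_i\|_{U^{s+1}}^{\kappa}$ for all $n$, all $i$
and all bounded $f_0,\dots,f_m$.}
\medskip

The number $s$ can be much larger than $s_i$. Manners conjectured that $s$ may
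be replaced by $s_i$ in this theorem \cite[Conjecture 1.1.7]{Man}, and he proved
it when $s\le s_i+1$ \cite[Theorem 1.1.8]{Man}. Earlier, Hatami and Lovett
\cite{HL} had obtained control by $U^{s_i+1}$, without a polynomial bound, for a
fixed prime $p$ which is large in terms of the complexity of the system. For
$n=1$ and $p\to\infty$ even the qualitative statement is listed as open in
\cite{Man}, and we know of no later progress. Here is our main result.

\St{Theorem}\label{t:main} {\it Let $r=\max\{s_i,\ s-p+1\}$. There is
$\kappa=\kappa(\Phi,p)>0$ such that for all $n$ and all bounded $f_0,\dots,f_m$
$$
 |\Lambda(f_0,\dots,f_m)|\le\|f_i\|_{U^{r+1}}^{\kappa}.
$$
In particular, Manners' conjecture holds if $s-s_i\le p-1$.}
\medskip

Thus the conjecture is true for every system of at most $p+1$ forms. For a fixed
integer system the proof gives an exponent independent of $p$, which settles
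the case $n=1$, $p\to\infty$.

\St{Corollary}\label{c:int} {\it Let $\Phi$ be a system of integer forms,
pairwise independent over $\mathbb Q$, and compute $s_i$ over $\mathbb Q$. There
are $\kappa>0$ and $p_0$, depending only on $\Phi$, such that
$|\Lambda(f_0,\dots,f_m)|\le\|f_i\|_{U^{s_i+1}}^{\kappa}$ for all primes
$p\ge p_0$, all $n$ and all bounded $f_0,\dots,f_m$.}
\medskip

The next inequality was proposed in \cite[Example 1.1.9]{Man} as a test case
beyond the methods of that paper.

\St{Corollary}\label{c:ex} {\it There is an absolute constant $\kappa>0$ such
that for $p\ge11$ and bounded $f,g_0,\dots,g_7$ on $\F_p^n$}
$$
 \Big|\E_{x,y,z}\,f(y+z)\prod_{j=0}^7g_j(jx+j^2y+z)\Big|\le\|f\|_{U^2}^{\kappa}.
$$

The restriction $s-s_i\le p-1$ in Theorem \ref{t:main} cannot be relaxed.

\St{Theorem}\label{t:counter} {\it For every prime $p$ there is a system in six
variables with $s_0=1$ and $s=p+1$ which has the following property. For every
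$N\ge1$ there are functions $f_0,\dots,f_m$ of modulus $1$ on $\F_p^{2N}$ with}
$$
 \Lambda(f_0,\dots,f_m)=1,\qquad \|f_0\|_{U^2}=p^{-N/2}.
$$

So without a hypothesis on $p$ the conjecture is false, even in qualitative
form. The examples are non--classical polynomial phases in the sense of
\cite{TZ}. They also show that in low characteristic the tensor test need not
give the degree of $F_i$ in the solutions of $\sum_jF_j\circ\phi_j=0$, contrary
to a remark in \cite[\S1.1]{Man}.

Our method resembles the successive squaring which Shkredov \cite{Sh}, following Gowers
\cite{Gow}, applied to the pattern $x,\,x+y,\,xy$. There each squaring removes
one arbitrary set, and the theorem is read off from the solutions of the system
of equations which the squarings produce. We square many times, so that the
resulting linear system has explicit families of solutions along which all
unwanted functions can be removed. The use of Gowers cubes as ``gates'' for
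multilinear identities is due to Manners \cite{Man}. The replacement of a
function by a dual function, and the lowering of the degree one step at a time,
are taken from \cite{Pel,Man}. Dilations are a familiar way of separating
polynomials of different degrees. What we add is a simple way of joining the
gates, through the powers of a single operator, and a step which uses dilated
copies of the system to lower the degree of all the other functions while $f_i$
stays intact. Theorem \ref{t:man} is reproved on the way. We make no attempt to
optimize $\kappa$.

\Sec{The proof of the main result.}
Below $0<\delta\le1$, and $C$ denotes positive constants, possibly different in
different places, which depend neither on $n$ nor on $\delta$ nor on the
functions. For $v\in\F_p^d$ and $t\in G$ we write $vt=(v_1t,\dots,v_dt)\in G^d$.
Let ${\cal C}$ be complex conjugation. The box norm of a function $F$ on $G^K$
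is defined by
$$
 \|F\|_\square^{2^K}=\E_{t^0,t^1\in G^K}\prod_{\omega\in\{0,1\}^K}
 {\cal C}^{|\omega|}F(t_1^{\omega_1},\dots,t_K^{\omega_K}).
$$
It satisfies the triangle inequality. We need the following standard facts (see
\cite[Appendix B]{GT1}). For $y\in G$ and non--zero $c_1,\dots,c_K\in\F_p$,
\begin{equation}\label{f:box}
 |\E F|\le\|F\|_\square,\qquad
 \|f(y+c_1t_1+\dots+c_Kt_K)\|_\square=\|f\|_{U^K}\le\|f\|_{U^{K+1}}.
\end{equation}
If $u$ runs over the affine maps $\{0,1\}^{K+1}\to G$, then
\begin{equation}\label{f:cube}
 \|f\|_{U^{K+1}}^{2^{K+1}}=\E_u\prod_\omega{\cal C}^{|\omega|}f(u(\omega))
 =\E_h\|f\,\ov{f(\cdot+h)}\|_{U^K}^{2^K}.
\end{equation}

A function on $G^K$ is {\it cylindrical} if it is a convex combination of
products $b_1\cdots b_K$, where $b_l$ is bounded and does not depend on $t_l$.
This class is closed under products and conjugation. For cylindrical $B$ we have
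\begin{equation}\label{f:cyl}
 \|FB\|_\square\le\|F\|_\square .
\end{equation}
Indeed, $\|F\|_\square^{2^K}$ is an average of squared moduli of means over
$t_l$, and multiplying $F$ by $b_l$ multiplies each square by a number in $[0,1]$.

We say that a function $f$ on $G$ has {\it order} $K$ if $f(t_0+\dots+t_K)$ is
cylindrical on $G^{K+1}$. In this case (\ref{f:box}) and (\ref{f:cyl}) give,
for any $g$,
\begin{equation}\label{f:ord}
 |\E fg|\le\|fg\|_{U^{K+1}}\le\|g\|_{U^{K+1}}.
\end{equation}
For bounded $g_\omega$ and a vertex $\omega^*\in\{0,1\}^{K+1}$ the {\it dual
function}
$$
 y\mapsto\E\Big(\prod_{\omega\ne\omega^*}g_\omega(u(\omega))\ \Big|\ u(\omega^*)=y\Big)
$$
has order $K$. To see this, assume by symmetry that $\omega^*=0$, write
$u(\omega)=y+\sum\omega_lh_l$ with $y=\sum t_l$, and replace $h_l$ by $h_l-t_l$.
Then $u(\omega)$ is independent of $t_l$ whenever $\omega_l=1$.

Denote by $S_i(K,r)$ the following statement: there is $\kappa\in(0,1]$ such that
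$|\Lambda|\le\|f_i\|_{U^{r+1}}^\kappa$ for all $n$, provided that $f_i$ is
bounded and the other functions have order $K$. We write $S_i(\infty,r)$ if the
other functions are only required to be bounded. Both statements remain true
when $r$ is increased.

\St{Lemma}\label{l:rep} {\it If $S_i(K,r)$ holds, and $S_j(\infty,K)$ holds for
all $j\ne i$, then $S_i(\infty,r)$ holds.}

\Pf Let $|\Lambda|\ge\delta$ and $j\ne i$. Write $\Lambda=\E f_jM$, where
$M(y)=\E(\prod_{l\ne j}f_l(\phi_lx)\mid\phi_jx=y)$. Then $\E|M|^2\ge\delta^2$.
But $\E|M|^2$ is the value of $\Lambda$ with $\ov M$ in place of $f_j$, so
$\|M\|_{U^{K+1}}\ge\delta^C$. By (\ref{f:cube}) there is a dual function $D$ of
order $K$ with $\E DM\ge\delta^C$. Replace $f_j$ by $D$, do this in turn for all
$j\ne i$, and apply $S_i(K,r)$. \hfill$\square$
\medskip

We now describe the functions which the squarings will produce. Let $K\ge1$.
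A {\it label} is a vector $a\in\F_p^K$. Put $\val(a)=a_1\cdots a_K$ and
$a\cdot t=\sum a_lt_l$ for $t\in G^K$. Suppose that the variables of a function
$H(y_1,\dots,y_q)$ on $G^q$ have labels $a^{(1)},\dots,a^{(q)}$. We call $H$
{\it flat} along these labels if for all $y_1,\dots,y_q$ the function
$$
 t\mapsto H(y_1+a^{(1)}\cdot t,\dots,y_q+a^{(q)}\cdot t)
$$
is cylindrical. A product of flat functions is flat if their common variables
have the same labels. Flatness survives averaging over any variable (shift that
variable), and it survives fixing a variable whose label is $0$. A bounded
function is flat along zero labels.

Number the coordinates of $\{0,1\}^{K+1}$ by $0,\dots,K$, and let $e_0,e_1$ be
the first two unit vectors. A {\it gate} of order $K$ is a function
$$
 \Gamma(y,y',y'')=\E\Big(\prod_{\omega\ne0,e_0,e_1}g_\omega(u(\omega))\ \Big|\
 u(0)=y,\ u(e_0)=y',\ u(e_1)=y''\Big)
$$
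with bounded $g_\omega$. If two of its variables are averaged against bounded
functions, we get a dual function of the third. A triple of labels $(a,b,c)$ is
{\it admissible} in any of the following cases:

(i) $a,b,c$ coincide outside one coordinate $l$, and $a_l=b_l+c_l$;

(ii) the triple is $(a,a,0)$ or $(a,0,a)$;

(iii) $a_l=b_l=c_l=0$ for some $l$.

\St{Lemma}\label{l:gate} {\it Every gate is flat along every admissible triple.}

\Pf It is enough to find affine maps $u_1,\dots,u_K:\{0,1\}^{K+1}\to\F_p$ such
that the vector $(u_1,\dots,u_K)$ equals $a,b,c$ at $0,e_0,e_1$ and has a zero
coordinate at every other vertex. Indeed, after the substitution
$u\to u+\sum u_lt_l$ each factor $g_\omega$ is then independent of some $t_l$.

In case (i) we may assume that the exceptional coordinate is the first. Take
$$
 u_1=a_1-c_1\omega_0-b_1\omega_1,\qquad u_l=a_l(1-\omega_l)\quad(l\ge2).
$$
If some $\omega_l=1$ with $l\ge2$, then $u_l=0$. The only other vertex to check
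is $e_0+e_1$, where $u_1=0$. For the triple $(a,a,0)$ take
$$
 u_1=a_1(1-\omega_1),\qquad u_l=a_l(1-\omega_1-\omega_l)\quad(l\ge2).
$$
If $\omega_1=1$, then $u_1=0$. If $\omega_1=0$ and $\omega\ne0,e_0$, then $u_l=0$
for some $l\ge2$. The triple $(a,0,a)$ is symmetric. In case (iii) take $u_l=0$
and interpolate the other coordinates arbitrarily. \hfill$\square$
\medskip

Let $R\ge2$, $X=(X_1,\dots,X_R)$ and $Y=(Y_0,\dots,Y_R)$. A {\it layer} of order
$K$ and width $R$, with {\it root} $z$, is a function
$$
 L(z,X,Y)=\E_{z_1,\dots,z_{R-1},\,w_1,\dots,w_R}\
 \prod_{i=1}^R\Gamma_i(z_i,z_{i-1},w_i)\,\Gamma'_i(X_i,Y_i,w_i),
$$
where $z_0=z$, $z_R=Y_0$, and all gates have order $K$. The gates and their
variables form a tree. In particular, for fixed $X,Y$ the layer is a dual
function of $z$, so it has order $K$. The conjugate of a layer is a layer.

\St{Lemma}\label{l:layer} {\it Let $M$ be bounded and
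$\|M\|_{U^{K+1}}\ge\delta$. For any $R\ge2$ there are a layer $L$ of order $K$
and width $R$ and bounded functions $\alpha,\beta$ such that}
$$
 |\E_{z,X,Y}\,M(z)L(z,X,Y)\alpha(X)\beta(Y)|\ge\delta^{C},\qquad C=C(K,R).
$$

\Pf By (\ref{f:cube}) and its conjugate, $\|M\|_{U^{K+1}}^{2^{K+1}}$ is the
average of a gate against $M$ at any prescribed one of its three variables and
bounded functions at the other two. This produces $\Gamma_1$. We add the gates
$\Gamma_1',\Gamma_2,\Gamma_2',\dots$ one at a time, keeping the modulus of the
average at least $\delta^C$.

The next gate has to be attached at a variable $y$ which at present lies in one
gate and carries a bounded function $g$. Write the average as $\E M'(y)g(y)$.
The other two variables of that gate lead to disjoint subtrees, so $M'$ is a
dual function. By (\ref{f:ord}),
$$
 |\E M'g|^2\le\E|M'|^2\le\|M'\|_{U^{K+1}}.
$$
Expanding the last norm as above, we replace $g$ by the new gate and two bounded
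functions of the new variables. \hfill$\square$
\medskip

A {\it link} is a function $\E_Y L(z,X,Y)L'(z',X',Y)$, where $L,L'$ are layers of
the same order and width. We give the root $z$ the sign $+1$ and the root $z'$
the sign $-1$. To form a {\it chain}, put several links in a row, identify $X'$
in each link with $X$ in the next, multiply by bounded functions of the first
$X$ and of the last $X'$, and average over all these blocks. A chain is a
function of its roots.

\St{Lemma}\label{l:chain} {\it Let $a^{(1)},\dots,a^{(q)}\in\F_p^K$ and
$\eps_1,\dots,\eps_q=\pm1$ satisfy $\sum\eps_\nu\val(a^{(\nu)})=0$. There is
$R\ge2$ with the following property. In a chain of order $K$ and width at least
$R$, mark $q$ roots, from left to right, with signs $\eps_1,\dots,\eps_q$.
Suppose that there are at least $R$ unmarked links before the first marked root,
between consecutive ones, and after the last. Fix all other roots. Then the
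chain is flat along $a^{(1)},\dots,a^{(q)}$.

If the labels come from integer vectors for which the identity holds in $\Z$,
then $R$ can be chosen independently of $p$.}

\Pf By Lemma \ref{l:gate}, a layer is flat in the following two situations.

(a) $Y_0$ has the label of $z$, and $Y_i$ has the label of $X_i$ for all $i\ge1$.
(Give every $z_i$ the label of $z$, and every $w_i$ the label $0$.)

(b) The root has label $0$. For one $i$ the labels of $X_i,Y_i,Y_0$ form an
admissible triple $(a,b,c)$, and $Y_l$ has the label of $X_l$ for the other
$l\ge1$. (Give the label $c$ to $w_i,z_i,\dots,z_R$, and the label $0$ to the
other inner variables.)

Regard the labels of a block $X$ as a multiset, the {\it state}, with the zero
labels serving as empty places. If there is an empty place, then a link is flat
when its left and right states are related in one of the ways below. Roots have
label $0$ unless stated otherwise.

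1. The state is unchanged. Use (a) in both layers.

2. The root $z$ has a label $c$, and $c$ is added to the state. Use (a) on the
left, and (b) with the triple $(c,0,c)$ at an empty place on the right.

3. A label $a$ is replaced by $b,c$, where $(a,b,c)$ is as in (i). Use (b) with
$(a,b,c)$ on the left, and (b) with $(c,0,c)$ at an empty place on the right.

4. A label $a$ with a zero coordinate is deleted. Use (b) with $(a,0,0)$ on the
left, and (a) on the right.

The mirror images are possible too. In particular, a label $c$ at the root $z'$
removes $c$ from the state.

Call the operations 3 and 4 and their inverses {\it moves}. The classes of finite
multisets of labels modulo moves form a commutative monoid under union. It is a
group, because $a$ and $a^-=(-a_1,a_2,\dots,a_K)$ merge into a label which can be
deleted. The class of a label is additive in each coordinate, so it equals
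$\val(a)$ times the class of $(1,\dots,1)$. Hence a multiset whose values have
sum zero can be emptied by finitely many moves. The same argument applies to
integer vectors, and integer moves remain moves modulo $p$.

Start from the empty state and treat $\nu=1,\dots,q$ in turn. If $\eps_\nu=1$,
add $a=a^{(\nu)}$ at the marked root. If $\eps_\nu=-1$, first create the pair
$a,a^-$ by moves, and then remove $a$ at the marked root. The final state has
total value zero, so we can empty it. Take $R$ larger than the number of moves
and the sizes of all states which occur, and leave the state unchanged in the
spare links. Now every link is flat, and both end blocks and all fixed roots have
label $0$. Hence the chain is flat. \hfill$\square$
\medskip

The following intermediate result contains all the squarings. We write
$f^{(1)}=f$ and $f^{(-1)}=\ov f$.

\St{Theorem}\label{t:square} {\it Let $K,k\ge1$, and suppose that $S_0(K,k)$
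holds. Let $A,B$ be disjoint finite sets with signs $\eps_\nu=\pm1$. Put $I_0=B$,
and $I_j=A\cup B$ for $j\ge1$. For each $j$ let labels $a^j_\nu$, $\nu\in I_j$,
be given, of length $k$ if $j=0$ and of length $K$ otherwise, such that
\begin{equation}\label{f:bal}
 \sum_{\nu\in I_j}\eps_\nu\val(a^j_\nu)=0 .
\end{equation}
Suppose that $f_0$ is bounded, $f_1,\dots,f_m$ have order $K$, and
$|\Lambda(f_0,\dots,f_m)|\ge\delta$. Then there are functions $H_j$ on $G^{I_j}$,
flat along $(a^j_\nu)_{\nu\in I_j}$, such that
\begin{equation}\label{f:big}
 \Big|\E_{x_\nu\in G^d}\prod_{\nu\in A}f_0^{(\eps_\nu)}(\phi_0x_\nu)
 \prod_{j=0}^mH_j\big((\phi_jx_\nu)_{\nu\in I_j}\big)\Big|\ge\delta^C .
\end{equation}
Here $C$ depends only on $m,K,k,|A\cup B|$, on the exponent in $S_0(K,k)$, and on
the numbers $R$ which Lemma \ref{l:chain} gives for the labels.}

\Pf Order $A\cup B$ in any way, and take one $R$ which serves in Lemma
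\ref{l:chain} for all $j$. All layers below have width $R$.

For $j=1,\dots,m$ in turn, write the current average as $\E f_jM$. By
(\ref{f:ord}) we have $\|M\|_{U^{K+1}}\ge\delta^C$. By Lemma \ref{l:layer} we may
replace $f_j$ by $\E_{X,Y}L_j(\cdot,X,Y)\alpha_j(X)\beta_j(Y)$, where $L_j$ is a
layer of order $K$. Put
$$
 F_{j,Y}(z)=\E_XL_j(z,X,Y)\alpha_j(X),\qquad
 {\cal A}({\bf Y})=\Lambda(f_0,F_{1,Y^1},\dots,F_{m,Y^m}),
$$
where ${\bf Y}=(Y^1,\dots,Y^m)$. The functions $F_{j,Y}$ have order $K$. Squaring
removes the $\beta_j$ and gives $\E|{\cal A}|^2\ge\delta^C$.

Expand the conjugated factor in this square. We get
$\E|{\cal A}|^2=\E\,\ov{f_0}M$, where
$$
 M(y)=\E_{\bf Y}\,{\cal A}({\bf Y})\,
 \E\Big(\prod_{j\ge1}\ov{F_{j,Y^j}}(\phi_jx')\ \Big|\ \phi_0x'=y\Big).
$$
Therefore, by $S_0(K,k)$,
$$
 \delta^C\le\E|M|^2
 =\E_{\bf Y}\,{\cal A}({\bf Y})\,\Lambda(\ov M,\ov{F_{1,Y^1}},\dots,\ov{F_{m,Y^m}})
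 \le\|M\|_{U^{k+1}}^\kappa .
$$
So Lemma \ref{l:layer} allows us to replace this copy of $\ov{f_0}$ by an average
of a layer $L_0$ of order $k$. The other copy of $f_0$ is left as it is.

Let $\xi=(Y^0,X^1,\dots,X^m)$ and $\eta=(X^0,X'^1,\dots,X'^m)$. Let $T$ be the
operator $Tv(\xi)=\E_\eta{\cal K}(\xi,\eta)v(\eta)$ with the kernel
\begin{align*}
 {\cal K}(\xi,\eta)=\E_{x,x'}\,&f_0(\phi_0x)\,L_0(\phi_0x',X^0,Y^0)\\
 &\times\prod_{j\ge1}\E_YL_j(\phi_jx,X^j,Y)\,\ov{L_j(\phi_jx',X'^j,Y)} .
\end{align*}
We have shown that $|\langle Tv,g\rangle|\ge\delta^C$ for some bounded $v$ and
$g$, where $g$ is a product of bounded functions of the separate blocks of $\xi$.
Hence $\langle TT^*g,g\rangle\ge\delta^C$. By the Cauchy--Schwarz inequality,
$$
 \langle(TT^*)^{2N}g,g\rangle=\|(TT^*)^Ng\|_2^2\ge\langle(TT^*)^Ng,g\rangle^2 .
$$
Squaring repeatedly, we obtain $\langle(TT^*)^Ng,g\rangle\ge\delta^{CN}$ whenever
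$N$ is a power of two.

Write out this inner product. It contains $2N$ kernels, and so $4N$ variables
$x_1,\dots,x_{4N}\in G^d$. We number them from left to right, taking $x$ before
$x'$ in a kernel of $T$, and $x'$ before $x$ in a kernel of $T^*$. The variable
$x_\nu$ carries the factor $f_0(\phi_0x_\nu)$ if $\nu\equiv1\pmod4$, and the
conjugate factor if $\nu\equiv0\pmod4$. For fixed $x_1,\dots,x_{4N}$, the average
over all other variables splits into a product over $j=0,\dots,m$.

For $j\ge1$ the factor is a chain with roots $\phi_jx_\nu$, and its links
correspond to the pairs of indices $(1,2),(3,4),\dots$. For $j=0$ the layers sit
at the indices $\nu\equiv2,3\pmod4$. They form a chain with links
$(3,6),(7,10),\dots,(4N-5,4N-2)$. The two remaining layers, at $2$ and $4N-1$,
become bounded functions of the end blocks once $x_2$ and $x_{4N-1}$ are fixed.
In all these chains the root with index $\nu$ has the sign $(-1)^{\nu-1}$.

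Now place the elements of $A\cup B$, in their order, among the indices. For
elements of $A$ use the residue $1$ or $0$ modulo $4$, according as the sign is
$+1$ or $-1$. For elements of $B$ use the residue $3$ or $2$ in the same way.
Leave gaps of at least $4(R+3)$ between them and at both ends. This is possible
with $N$ bounded in terms of $R$ and $|A\cup B|$. Fix all other $x_\nu$ so that
the modulus of the average does not decrease, and discard the constant factors
coming from $f_0$. We arrive at (\ref{f:big}), and the chains $H_j$ are flat by
Lemma \ref{l:chain}. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{t:main} and Corollaries \ref{c:int}, \ref{c:ex}.}
We write each step for the index $i=0$. By symmetry it holds for all indices. In
Steps 2, 4 and 5 we assume that $|\Lambda|\ge\delta$ and show that the relevant
norm of $f_0$ is at least $\delta^C$.

\smallskip
{\it Step 1: $S_0(\infty,m)$ holds.} This is the usual generalized von Neumann
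inequality. Choose $v_j$ with $\phi_j(v_j)=0$ and $\phi_0(v_j)\ne0$, and replace
$x$ by $x+\sum_{j\ge1}v_jt_j$. The factor $f_j$ does not depend on $t_j$, so
$|\Lambda|\le\|f_0\|_{U^m}\le\|f_0\|_{U^{m+1}}$ by (\ref{f:box}) and (\ref{f:cyl}).

\smallskip
{\it Step 2: if $r\ge s_0$, then $S_0(r+1,r)$ holds.} Put $K=r+1$. Since $K>s_0$,
there is a tensor $\tau\in(\F_p^d)^{\otimes K}$ with
$\phi_0^{\otimes K}(\tau)\ne0$ and $\phi_j^{\otimes K}(\tau)=0$ for $j\ge1$.
Choose a basis of $\F_p^d$ in which all vectors but one lie in $\ker\phi_0$, and
expand $\tau$ in the corresponding basis of tensors:
$$
 \tau=\sum_{\nu\in A}v_{\nu,1}\otimes\dots\otimes v_{\nu,K}.
$$
For exactly one term, say $\nu=1$, all the numbers $\phi_0(v_{\nu,l})$ are
non--zero. Apply Theorem \ref{t:square} with $k=m$, $B=\emptyset$, all signs $+1$,
and $a^j_\nu=(\phi_j(v_{\nu,l}))_{l\le K}$. Condition (\ref{f:bal}) is the
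equality $\phi_j^{\otimes K}(\tau)=0$. In (\ref{f:big}) replace $x_\nu$ by
$x_\nu+\sum_lv_{\nu,l}t_l$. For fixed $x_\nu$, every factor except
$f_0(\phi_0x_1+\sum_l\phi_0(v_{1,l})t_l)$ is a cylindrical function of $t$. Hence
$\|f_0\|_{U^{r+1}}\ge\delta^C$ by (\ref{f:box}) and (\ref{f:cyl}).

\smallskip
{\it Step 3: $S_j(\infty,s)$ holds for all $j$.} Suppose that $S_j(\infty,K)$
holds for all $j$ and that $K>s$. Step 2 gives $S_j(K,K-1)$, and then Lemma
\ref{l:rep} gives $S_j(\infty,K-1)$. By Step 1 we can start from $K=m$ and descend
to $s$. This is Theorem \ref{t:man}.

\smallskip
{\it Step 4: for $K\ge1$, $S_0(K-1,r)$ implies $S_0(K,r+1)$.} Apply Theorem
\ref{t:square} with $k=m$, $B=\emptyset$ and $A=\{1,2\}$, with opposite signs and
all labels equal to $(1,\dots,1)$. Put $x_1=x$ and $x_2=x+w$. For fixed $w$,
flatness shows that the function $y\mapsto H_j(y,y+\phi_jw)$ has order $K-1$ for
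$j\ge1$. So $S_0(K-1,r)$, H\"older's inequality and (\ref{f:cube}) give
$$
 \delta^C\le\E_h\|f_0\,\ov{f_0(\cdot+h)}\|_{U^{r+1}}^\kappa
 \le\|f_0\|_{U^{r+2}}^{2\kappa}.
$$

\smallskip
{\it Step 5: if $K>r+1$ and $p-1$ does not divide $K-r-1$, then $S_0(K-1,r)$
implies $S_0(K,r)$.} Put $k=r+1$. By Step 4 we have $S_0(K,k)$, so Theorem
\ref{t:square} is available with this $k$. Choose an integer $\theta\ge2$ such
that $\Delta=\theta^K-\theta^k$ is not divisible by $p$; a primitive root will do.

Let $A=\{0\}$, with $\eps_0=1$ and $\theta_0=\Delta$. Let $B$ consist of
$\Delta^{K-1}$ elements with $\eps_\nu=-1$, $\theta_\nu=\theta$, and of
$\theta^k\Delta^{K-1}$ elements with $\eps_\nu=1$, $\theta_\nu=1$. Then, in $\Z$,
$$
 \sum_{\nu\in A\cup B}\eps_\nu\theta_\nu^K
 =\Delta^K-\Delta^{K-1}(\theta^K-\theta^k)=0,\qquad
 \sum_{\nu\in B}\eps_\nu\theta_\nu^k=0 .
$$
Thus the labels $a^j_\nu=(\theta_\nu,\dots,\theta_\nu)$ satisfy (\ref{f:bal}). In
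(\ref{f:big}) put $x_\nu=\theta_\nu x+w_\nu$, with $x$ and the $w_\nu$ independent
and uniform, and fix the $w_\nu$ so that the modulus of the average does not
decrease. Define
$$
 F_j(y)=H_j\big((\theta_\nu y+\phi_jw_\nu)_{\nu\in I_j}\big),\qquad
 g(y)=f_0(\Delta y+\phi_0w_0).
$$
We obtain $|\Lambda(gF_0,F_1,\dots,F_m)|\ge\delta^C$. By flatness,
$F_1,\dots,F_m$ have order $K-1$ and $F_0$ has order $k-1=r$. Using $S_0(K-1,r)$,
then (\ref{f:ord}), and finally the invertibility of $\Delta$ modulo $p$, we get
$$
 \delta^C\le\|gF_0\|_{U^{r+1}}\le\|g\|_{U^{r+1}}=\|f_0\|_{U^{r+1}}.
$$

\smallskip
Now let $r=\max\{s_0,s-p+1\}$ and $K^*=\max\{s,r+1\}$. Step 2 gives $S_0(r+1,r)$.
If $r+1<K\le K^*$, then $1\le K-r-1\le p-2$, so Step 5 applies. It follows that
$S_0(K^*,r)$ holds. By Step 3 and Lemma \ref{l:rep} we obtain $S_0(\infty,r)$,
which is Theorem \ref{t:main}.

For Corollary \ref{c:int} let $r=s_0$, computed over $\mathbb Q$; then $r\le m-1$.
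In Step 2 choose $\tau$ and the basis over $\mathbb Q$ and clear denominators, so
that all $v_{\nu,l}$ are integer vectors. In Step 5 take $\theta=2$ and
$K=r+2,\dots,m$. Choose $p_0$ so that for $p\ge p_0$ the forms remain pairwise
independent and none of the integers $\phi_0(v_{1,l})$ and $\Delta$ vanishes
modulo $p$. All the identities (\ref{f:bal}) hold in $\Z$. So by Lemma
\ref{l:chain} the numbers $R$, and with them all exponents, are independent of
$p$. We obtain $S_0(m,r)$, and Step 1 and Lemma \ref{l:rep} finish the proof.

In Corollary \ref{c:ex} the quadratic form $a_1^2-a_2a_3$ vanishes at the points
$(j,j^2,1)$ but not at $(0,1,1)$. So the form $y+z$ has $s_0\le1$, both over
$\mathbb Q$ and over $\F_p$, while $s\le7$. Use Corollary \ref{c:int} for large
$p$, and Theorem \ref{t:main} for the finitely many remaining primes $p\ge11$.
\hfill$\square$

\Note The conjecture in \cite{Man} also asks for a proof by repeated use of the
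Cauchy--Schwarz inequality. Apart from that inequality we have used only the
triangle inequality and averaging. The use of H\"older's inequality in Step 4 is
of the same kind, since $\kappa$ may be taken to be a power of $1/2$.

\medskip
{\bf Proof of Theorem \ref{t:counter}.} We identify $a\in\F_p^6$ with the form
$x\mapsto a\cdot x$. Let ${\cal H}_t$ be the space of homogeneous polynomials of
degree $t$ in $a$. A relation $\sum\rho(a)a^{\otimes t}=0$ means that the weight
$\rho$ annihilates ${\cal H}_t$. For $z\in\F_p$ put $[z]=z^p\in\Z/p^2\Z$. This
does not depend on the integer representing $z$, it is multiplicative, and
$[z]\equiv z\pmod p$. Let
$$
 Q(a)=a_1a_2+a_3a_4+a_5a_6,\qquad Z=\{a\in\F_p^6:Q(a)=0\},
$$
and define $W:Z\to\F_p$ by $pW(a)=[a_1a_2]+[a_3a_4]+[a_5a_6]$.

First we find a weight $\rho:Z\to\F_p$ such that
\begin{equation}\label{f:rho}
 \sum_a\rho(a)P(a)=0\quad\text{for all }P\in{\cal H}_{p+1},\qquad
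 \sum_a\rho(a)W(a)\ne0 .
\end{equation}
Take $\rho(a)=(a_1a_2)^{p-2}$, which means $\rho=1$ if $p=2$. The polynomial
$(1-Q^{p-1})\rho P$ has degree at most $5(p-1)<6(p-1)$, so its sum over $\F_p^6$
vanishes. This is the first condition. Further, each $z\in\F_p$ has $p-1$ or
$2p-1$ representations as a product of two elements. Hence
$$
 \sum_{a\in Z}\rho(a)W(a)=-\sum_{z_1,z_2\in\F_p}z_1^{p-2}\,
 \frac{[z_1]+[z_2]+[-z_1-z_2]}{p}.
$$
For $p=2$ three of the four fractions equal $1$ and one equals $0$. For odd $p$
the fraction is $-\sum_{0<l<p}p^{-1}\binom plz_1^lz_2^{p-l}$, and only the term
$l=1$ survives summation over $z_2$. In both cases the right--hand side equals
$1$ in $\F_p$.

Now choose a weight $\rho$ satisfying (\ref{f:rho}) whose support $S\subseteq Z$
is as small as possible. When $a$ is multiplied by a scalar, $W$ and all
$P\in{\cal H}_{p+1}$ are multiplied by its square. So $S$ contains neither $0$ nor
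two proportional vectors, and $|S|\ge2$. Every weight on $S$ which annihilates
${\cal H}_{p+1}$ is a multiple of $\rho$. Otherwise there would be a non--zero
such weight annihilating $W$ as well, and subtracting a multiple of it from
$\rho$ would shorten the support.

It follows that the tensors $a^{\otimes(p+2)}$, $a\in S$, are linearly
independent. Indeed, suppose that a non--zero weight $\rho'$ on $S$ annihilates
${\cal H}_{p+2}$. For every linear form $\ell$ the weight $\ell\rho'$ is a
multiple of $\rho$, so it vanishes either everywhere on $S$ or nowhere. Taking
$\ell$ non--zero at a point of the support of $\rho'$, we see that $\rho'$
vanishes nowhere. An $\ell$ which vanishes at one point of $S$ but not at another
then gives a contradiction.

Lift the values of $\rho$ to $\Z/p^2\Z$. As a function, $a_ia_l=a_i^pa_l$ belongs
to ${\cal H}_{p+1}$. So we can define a symmetric matrix $\mu$ over $\F_p$ by
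$p\mu_{il}=\sum_{a\in S}\rho(a)[a_ia_l]$. By (\ref{f:rho}),
$\mu_{12}+\mu_{34}+\mu_{56}\ne0$. The same combination of entries of $a\otimes a$
is $Q(a)$. Hence $\mu$ does not lie in
$U=\operatorname{span}\{a\otimes a:a\in S\}$.

The matrices $b\otimes b$ span all symmetric matrices. Choose a minimal set
$S'\subseteq\F_p^6$ for which there is a representation
$$
 -\mu=\sum_{a\in S\cup S'}\gamma(a)\,a\otimes a .
$$
Then $S'\ne\emptyset$, the matrices $b\otimes b$, $b\in S'$, are linearly
independent modulo $U$, and $\gamma(b)\ne0$ for $b\in S'$. Let $\Phi=S\cup S'$,
and let $\phi_0$ be any element of $S'$. The forms of $\Phi$ are pairwise
independent. Each $b\in S'$ is separated from the other points of $\Phi$ by a
quadratic form, and so by a form of any degree $t\ge2$. Thus $s_0\le1$, and a
relation among the tensors $a^{\otimes t}$, $t\ge2$, can involve only points of
$S$. Such a relation exists for $t=p+1$. None exists for $t=p+2$, and therefore
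none for larger $t$. So $s=p+1$.

Put $\lambda=\rho+p\gamma:\Phi\to\Z/p^2\Z$, where $\rho=0$ on $S'$. By
construction,
\begin{equation}\label{f:lam}
 \sum_a\lambda(a)[a_ia_l]=0\ \text{ for all }i,l,\qquad
 \sum_a\lambda(a)P(a)\equiv0\pmod p\ \text{ for }P\in{\cal H}_{p+1}.
\end{equation}
The multinomial theorem gives $[a\cdot u]=\sum_i[a_iu_i]+pP_u(a)$ for
$u\in\F_p^6$, where $P_u\in{\cal H}_p$. Therefore
$$
 [a\cdot u][a\cdot v]=\sum_{i,l}[a_ia_l][u_iv_l]
 +p\big((a\cdot u)P_v(a)+(a\cdot v)P_u(a)\big).
$$
The expression in the last bracket belongs to ${\cal H}_{p+1}$. By (\ref{f:lam}),
\begin{equation}\label{f:rel}
 \sum_{a\in\Phi}\lambda(a)[a\cdot u][a\cdot v]=0\qquad\text{for all }u,v\in\F_p^6 .
\end{equation}
For $y\in\F_p^{2N}$ and $a\in\Phi$ define
$$
 f_a(y)=\exp\Big(\frac{2\pi i}{p^2}\,\lambda(a)\sum_{\nu=1}^N[y_{2\nu-1}][y_{2\nu}]\Big).
$$
By (\ref{f:rel}), $\prod_af_a(a\cdot x)=1$ for every $x$, so $\Lambda=1$. Since
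$\lambda(\phi_0)=p\gamma(\phi_0)$, the function attached to $\phi_0$ is
$$
 f_0(y)=\exp\Big(\frac{2\pi i}{p}\,\gamma(\phi_0)\sum_{\nu=1}^Ny_{2\nu-1}y_{2\nu}\Big).
$$
All its $p^{2N}$ Fourier coefficients have modulus $p^{-N}$, whence
$\|f_0\|_{U^2}=p^{-N/2}$. Finally, $s_0=0$ would imply $|\Lambda|\le|\E f_0|<1$.
So $s_0=1$. \hfill$\square$

\Note For $p=2$ there is an example which can be checked by hand. Take the $28$
forms $\sum_{l\in I}x_l$ with $I\subseteq\{1,\dots,6\}$ and $|I|=1,4,5,6$, and put
$\lambda=-1,1,1,2$ respectively. The sum of $\lambda$ over the sets containing
one, two or three given indices is $16$, $12$ or $8$. So (\ref{f:lam}) holds, and
with it (\ref{f:rel}). The quadratic form $\sum_{i<l}a_ia_l$ takes the value
$\binom{|I|}2$, which is odd only for $|I|=6$. Hence the conjecture predicts
control by the $U^2$ norm for the function at $x_1+\dots+x_6$. But that function
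is $(-1)^{y_1y_2+\dots+y_{2N-1}y_{2N}}$, and $\Lambda=1$.
\medskip

We end with a question which we have not been able to answer. When $s-s_i\ge p$,
Theorem \ref{t:main} need not give the weakest norm for an individual system. Let
$s_i^*$ be the largest degree of $F_i$ over all $n$ and all solutions
$F_j:\F_p^n\to{\mathbb R}/\Z$ of the equation $\sum_jF_j\circ\phi_j=0$. Is it
always true that $|\Lambda|\le\|f_i\|_{U^{s_i^*+1}}^{\kappa}$ for some
$\kappa=\kappa(\Phi,p)>0$?

\end{document}
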